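\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proof}{\noindent{\bf Proof.\ }}{\hfill$\square$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\h}{\tfrac12}
\newcommand{\hh}{\tfrac32}

\begin{document}

\title{Nut Fullerenes of Every Even Frustration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2026, Ba\v{s}i\'c and Fowler raised the question of which integers occur as the bipartite edge frustration of a nut fullerene; the largest value found was 16. We prove that every even integer $k\ge 6$ occurs infinitely often. We also describe the structure of all uniform nut fullerenes and count them asymptotically.
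\end{abstract}

\section{Introduction}

A {\em nut graph} is a graph on at least two vertices whose adjacency matrix has a one-dimensional kernel, spanned by a vector with no zero entry~\cite{SG}. A {\em fullerene} is a 3-connected cubic plane graph whose faces are pentagons and hexagons; it has exactly twelve pentagons. The {\em bipartite edge frustration} $\varphi(G)$ is the least number of edges whose deletion makes $G$ bipartite.

Ba\v{s}i\'c and Fowler~\cite{BF} proved that nut graphs have $\varphi\ge2$, and that each value $k\ge 2$ is taken by infinitely many cubic polyhedral nut graphs. For the nut fullerenes on at most 250 vertices they computed the values $6,7,8,10,12,14,16$. This led them to two conjectures~\cite[Conjectures 46 and 47]{BF}. The second says that a certain 42-vertex graph is the only nut fullerene with odd frustration. We state the expected answer for even values in our own words, and in its strongest form.

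\begin{conjecture}{\rm (cf.~\cite[Conjecture 46]{BF})}\label{conj}
For every even $k\ge 6$, infinitely many nut fullerenes have bipartite edge frustration $k$.
\end{conjecture}

Smaller values are impossible, since Do\v{s}li\'c and Vuki\v{c}evi\'c~\cite{DV} showed that $\varphi\ge 6$ for every fullerene. In the other direction, Faria, Klein, and Stehl\'{\i}k~\cite{FKS} proved that $\varphi\le\sqrt{12n/5}$ for $n$-vertex fullerenes.

Nut fullerenes are rare: Coolsaet, Fowler, and Goedgebeur~\cite{CFG} found only 173 among more than $2\cdot 10^{10}$ fullerenes on at most 250 vertices. Sciriha and Fowler~\cite{SF} called a cubic nut graph {\em uniform} if some kernel vector has the entries $2,-1,-1$ on the neighbors of every vertex. They proved that a uniform nut fullerene has adjacent pentagons, and they proposed an infinite series of examples, obtained by inserting belts of six hexagons into the nut fullerene on 36 vertices (see also~\cite{FPB}). The members of that series are tubes with fixed caps, so their frustration is bounded.

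Large frustration requires some pentagons to be far apart, and then the kernel has to be controlled on arbitrarily wide tubes. It is not hard to write down one kernel vector. The difficulty is to show that there is no other. We prove the following.

\begin{theorem}\label{T:main}
For every even $k\ge6$, there are infinitely many uniform nut fullerenes $F$ with $\varphi(F)=k$.
\end{theorem}

Section~\ref{S:sketch} explains the plan, Section~\ref{S:defs} sets up the graphs that we use, and Section~\ref{S:proof} completes the proof. In Section~\ref{S:extend} we show that our construction produces every uniform nut fullerene. It follows that none of them has odd frustration, and that there are about $\sigma(k+1)/2$ of them on $12k$ vertices, where $\sigma$ is the sum of divisors. The conjecture on odd values remains open for nut fullerenes that are not uniform.

\section{Sketch of the proof}\label{S:sketch}

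This section is informal; the details come later.

The infinite hexagonal grid has a periodic set of vertices that contains exactly one neighbor of each vertex. Putting 2 on this set and $-1$ elsewhere gives a kernel vector. Choose a lattice $L$ of half-turns that preserve the set. The quotient of the plane is a sphere with four singular points, and a small alteration at each of them produces three pentagons without disturbing the kernel vector. This gives a fullerene $F_L$. Its frustration is $2d+4$, where $d$ is the least distance between two of the four triples of pentagons.

We compute the kernel directly for only one family, the tubes $F_{L_n}$ of circumference six. Here the computation involves vectors with three coordinates, and the nullity is one for all $n\ge5$.

Next we view $F_{L_n}$ from another direction, as a wide and very short tube. Its nullity is still one modulo a suitable prime $p$. Over $\F_p$ the kernel equations along a tube have finitely many states and can be run in both directions, so they are periodic. Lengthening the wide tube by any number of periods therefore does not increase the nullity modulo $p$, and the real nullity stays equal to one. Once the tube is long, the closest triples are those in a common cap. They are at distance $n-3$, so the frustration is $2n-2$.

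\section{Definitions and preliminaries}\label{S:defs}

Draw $\Z^2$ as a triangular lattice, with $e_1=(1,0)$ and $e_2=(0,1)$ unit vectors at $60^\circ$. Let
\[
S=\{0,e_1,e_2\},\qquad P=\{\pm e_1,\pm e_2\},\qquad M=\{(i,j)\colon i\equiv j \bmod 3\},
\]
and let $\|(i,j)\|=\max\{|i|,|j|,|i+j|\}$.

The hexagonal grid $H$ has a black vertex at each $z\in\Z^2$ and a white vertex $z^*$ at $(\frac13,\frac13)-z$. The vertices $z$ and $w^*$ are adjacent when $z+w\in S$. The hexagons have centers $\gamma+(\frac16,\frac16)$ with $\gamma\in(\Z+\h)^2$, and we call $\gamma$ the {\em label} of the hexagon. The distance between two hexagons in the dual graph is $\|\gamma-\gamma'\|$.

For $\ell\in\Z^2$, let $\rho_\ell$ be the half-turn about $\ell+(\frac16,\frac16)$, which is the midpoint of the edge from $\ell$ to $(-\ell)^*$. It sends $z$ to $(z-2\ell)^*$ and the label $\gamma$ to $2\ell-\gamma$. For a subgroup $L$ of finite index in $M$, the half-turns $\rho_\ell$ with $\ell\in L$ and the translations by $2L$ form a group $\Gamma_L$. The quotient of the plane by $\Gamma_L$ is a sphere. This way of describing quotients of $H$ is due to DeVos, Goddyn, Mohar, and \v{S}\'amal~\cite{DGMS}, who used it for cubic graphs with faces of sizes 3 and 6.

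Say that $L$ is {\em admissible} if it contains none of $(1,1)$, $(2,-1)$, $(1,-2)$. For admissible $L$ we alter $H$ near each $\ell\in L$. The four hexagons with labels $\ell+(\pm\h,\pm\h)$ form the {\em patch} at $\ell$. Erase its two interior vertices and five interior edges, and suppress the four vertices that are left with degree 2. The patch becomes a 10-gon, and the hexagons with labels $\ell\pm(\hh,-\h)$ and $\ell\pm(\h,-\hh)$ become pentagons. So the labels of the affected faces form the set $\ell+\Pi$, where
\[
\Pi=\{(\pm\h,\pm\h),\ \pm(\hh,-\h),\ \pm(\h,-\hh)\}.
\]
Let $F_L$ be the quotient of the altered grid by $\Gamma_L$. Each of the four classes in $L/2L$ contributes a {\em triple} of pentagons: a {\em central} pentagon, which is the image of the 10-gon, and two {\em outer} pentagons.

\begin{lemma}\label{L:full}
If $L$ is admissible, then $F_L$ is a fullerene with $12([M:L]-1)$ vertices.
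\end{lemma}

\begin{proof}
Points $(i,j)$ of $\Pi$ satisfy $|i+j|\le1$ and $|i-j|\le2$. Hence the only nonzero vectors of $M$ in $\Pi-\Pi$ are the three forbidden ones and their negatives, and the sets $\ell+\Pi$ are pairwise disjoint. The ten hexagons around the patch at $0$ have, in cyclic order, the labels
\begin{equation}\label{E:ring}
(\hh,\h),\ (\hh,-\h),\ (\hh,-\hh),\ (\h,-\hh),\ (-\h,-\hh)
\end{equation}
followed by their negatives. None of these lies in another patch, again because $L$ is admissible. So the patches are disjoint, and $F_L$ is a cubic graph on the sphere whose faces are pentagons and hexagons.

To see that $F_L$ is simple and 3-connected, we check that its dual is simple. Two distinct labels at distance at most 2 are equivalent under $\Gamma_L$ only if they lie in a common patch. So there are no loops or multiple edges among the noncentral faces. If two labels in \eqref{E:ring} are equivalent, then their sum or difference is $2\ell$ for some $\ell\in L$ with coordinates in $\{-1,0,1\}$, and so $\ell=0$. Thus a central pentagon has five distinct neighbors, none of them central.

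Each orbit of vertices of $H$ contains one class of black vertices modulo $2L$, and the classes removed are those in $L+S$. This leaves $[\Z^2:2L]-12=12[M:L]-12$ vertices.
\end{proof}

We name the vertices of $F_L$ by these classes. The neighbors of $z$ are the classes $s-z$ with $s\in S$, except near the points $\ell\in L$. There the removed vertex $\ell+e_1$ is replaced by an edge from $\ell+(-1,0)$ to $\ell+(-1,1)$, and $\ell+e_2$ is replaced by an edge from $\ell+(0,-1)$ to $\ell+(1,-1)$.

Let $d(L)$ be the least distance, in the dual of $F_L$, between pentagons of different triples. The interior faces of a shortest such path are hexagons, so the path lifts to the grid. Conversely, a path in the dual of $H$ projects to a walk that is no longer. Therefore
\begin{equation}\label{E:d}
d(L)=\min\{\|\ell+\gamma'-\gamma\|\colon \ell\in L\setminus 2L,\ \gamma,\gamma'\in\Pi\}.
\end{equation}

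\begin{lemma}\label{L:frust}
If $L$ is admissible, then $\varphi(F_L)=2d(L)+4$.
\end{lemma}

\begin{proof}
By a theorem of Hadlock~\cite{Had}, the frustration of a plane graph is the minimum, over all ways of pairing its odd faces, of the sum of the dual distances within the pairs. A triple has odd size, so at least two of the six pairs join different triples. This gives the lower bound.

Take a path of length $d(L)$ between two triples. By \eqref{E:ring}, each neighbor of a central pentagon is equal or adjacent to an outer pentagon of the same triple. So we may assume that both ends of the path are outer pentagons. Translations by $L$ induce automorphisms of $F_L$ that permute the triples as $L/2L$ permutes itself. One of them carries our path to a path between the other two triples. In each triple there remain the central pentagon and one outer pentagon, and these are adjacent.
\end{proof}

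Finally, we transfer the kernel equations to $\Z^2$. For a function $t$ on $\Z^2$, put
\[
Qt(z)=t(z)+t(z+e_1)+t(z+e_2).
\]
For a field $K$, let $X(L,K)$ be the space of $2L$-periodic functions $t\colon\Z^2\to K$ that satisfy the following two conditions.
\begin{itemize}
\item[(A)] $Qt(z)=0$ for all $z\notin L+P$.
\item[(B)] For each $\ell\in L$, the function $t_\ell(z)=t(\ell+z)$ satisfies
\begin{align*}
t_\ell(1,0)&=t_\ell(-1,0), & t_\ell(-1,1)+t_\ell(2,0)+t_\ell(1,1)&=0,\\
t_\ell(0,1)&=t_\ell(0,-1), & t_\ell(1,-1)+t_\ell(0,2)+t_\ell(1,1)&=0.
\end{align*}
\end{itemize}

\begin{lemma}\label{L:kernel}
Let $L$ be admissible. The kernel over $K$ of the adjacency matrix of $F_L$ is isomorphic to $X(L,K)$. If $\dim X(L,\R)\le1$, then $F_L$ is a uniform nut fullerene.
\end{lemma}

\begin{proof}
A function on the vertices of $F_L$ extends uniquely to the removed classes so that the two left-hand equations of (B) hold and $Qt(\ell)=0$ for $\ell\in L$. After this extension, the sum over the neighbors of a vertex $z\notin L+P$ is $Qt(-z)$. For the vertices $\ell+(-1,1)$ and $\ell+(1,-1)$ this uses the left-hand equations. The sums over the neighbors of $\ell-e_1$ and $\ell-e_2$ are the expressions in the right-hand equations. This proves the first statement.

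Let $\x$ equal $2$ on $M$ and $-1$ elsewhere. Then $\x\in X(L,\R)$, and $\x$ has no zero entry. The values around each vertex sum to zero, so they are $2,-1,-1$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

For $n\ge5$, let $L_n$ be generated by $(3,0)$ and $(n,n)$. It is admissible and has index $n$ in $M$. The graph $F_{L_n}$ is a tube with belts of six hexagons, like the series in~\cite{SF}. We need its exact nullity, so we compute it.

\begin{lemma}\label{L:base}
For $n\ge5$, $\dim X(L_n,\R)=1$.
\end{lemma}

\begin{proof}
Translations by $L_n$ act on $X(L_n,\R)$ as commuting involutions. So it suffices to find the solutions with
\[
t(z+(3,0))=\varepsilon t(z),\qquad t(z+(n,n))=\theta t(z)
\]
for each choice of $\varepsilon,\theta\in\{1,-1\}$. For $i=0,1,2$ write
\[
a_i=t(i,-1),\qquad b_i=t(i,1),\qquad c_i=t(i,2).
\]
Condition (A) at $(1,-1)$ and $(2,-1)$ gives $t(1,0)=-a_1-a_2$ and $t(2,0)=-a_2-\varepsilon a_0$. Then (B) at $\ell=0$ reads
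\begin{equation}\label{E:B}
a_0=a_1+(1-\varepsilon)a_2,\quad b_0=a_0,\quad b_1+\varepsilon b_2=a_2+\varepsilon a_0,\quad c_0=-a_1-b_1.
\end{equation}
Condition (A) at $(1,1)$ and $(2,1)$ gives
\begin{equation}\label{E:A}
c_1=-b_1-b_2,\qquad c_2=-b_2-\varepsilon a_0.
\end{equation}
Let $T(f_0,f_1,f_2)=(f_1,f_2,\varepsilon f_0)$. Condition (A) holds throughout the rows $j=2,\dots,n-2$, and it says that each next row is obtained by applying $-1-T$. Hence
\begin{equation}\label{E:wrap}
a=\theta\,T^n(-1-T)^{n-3}c.
\end{equation}
These equations and $Qt(0)=0$ show that $c$ determines $t$.

Suppose that $\varepsilon=1$. Then \eqref{E:B} and \eqref{E:A} give
\[
a_0=a_1,\qquad c_1=-a_0-a_2,\qquad c_0+c_2=-3a_0-a_2.
\]
On vectors with sum zero, $-1-T=T^2$ and $T^3=1$. On constant vectors, $-1-T=-2$. So \eqref{E:wrap} becomes $a_i=\theta(c_i+\mu)$, where $\mu=((-2)^{n-3}-1)\bar c$ and $\bar c$ is the mean of $c$. Thus $c_0=c_1$, and
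\[
c_0=-\theta(c_0+c_2+2\mu),\qquad c_0+c_2=-\theta(3c_0+c_2+4\mu).
\]
If $\theta=1$, the first equation is $(1+2(-2)^{n-3})\bar c=0$. Then $c$ is a multiple of $(-1,-1,2)$, and $t$ is a multiple of $\x$. If $\theta=-1$, the equations give $c_0=c_2=-2\mu$. Then $(2(-2)^{n-3}-1)\bar c=0$, and so $c=0$.

Suppose that $\varepsilon=-1$. The image of $1+T$ is the plane $W$ given by $f_0-f_1+f_2=0$, and $a\in W$ by \eqref{E:wrap}. Together with \eqref{E:B}, this yields $a=(\alpha,\alpha,0)$ for some $\alpha$. Writing $\beta=b_1$, we get
\[
c=-(\alpha+\beta,\ \alpha+2\beta,\ \beta)\in W.
\]
In the Euclidean norm, $|c|^2=2\alpha^2+6\alpha\beta+6\beta^2\ge\alpha^2/2$. The map $T$ is orthogonal and satisfies $T+T^{-1}=1$ on $W$, so $1+T$ multiplies lengths in $W$ by $\sqrt3$. By \eqref{E:wrap},
\[
2\alpha^2=3^{n-3}|c|^2\ge 9|c|^2\ge 9\alpha^2/2.
\]
Hence $\alpha=0$ and $c=0$.
\end{proof}

The labels $(\hh,-\h)\in\Pi$ and $(\hh,\h)\in(3,0)+\Pi$ are adjacent, so $d(L_n)=1$. By Lemmas~\ref{L:frust} and~\ref{L:kernel}, the graphs $F_{L_n}$ prove the theorem for $k=6$.

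Now let $k\ge8$ be even, and write $k=2n-2$ with $n\ge5$. Choose $m\in\{1,2,3\}$ with $3\mid m+n$, and note that $m\le n-2$. Put $u=(-m,n)$ and $v=(3,0)$. These two vectors generate $L_n$. For $q\ge1$, let $L_{n,q}$ be generated by $u$ and $qv$. As a subgroup of $L_n$, it is admissible.

Call $\lambda(i,j)=ni+mj$ the {\em level} of $(i,j)$. Then $\lambda(u)=0$ and $\lambda(v)=3n$. The points of $P$ have levels in $[-n,n]$, and the points that occur in (B) at $\ell=0$ have levels in $[-n,2n]$.

\begin{lemma}\label{L:pump}
For each prime $p$ there is $h\ge1$ such that
\[
\dim X(L_{n,q},\F_p)\le\dim X(L_n,\F_p)\qquad\mbox{whenever } q\equiv1 \bmod h.
\]
\end{lemma}

\begin{proof}
Let $Y$ be the set of $2u$-periodic functions $f\colon\Z^2\to\F_p$ with $Qf=0$ everywhere. The three terms of $Qf(z)$ lie at levels $\lambda(z)<\lambda(z)+m<\lambda(z)+n$. Solving for the highest term going up and the lowest going down, we see that any $2u$-periodic values on the levels in an interval $[c,c+n)$ extend uniquely to a member of $Y$. So $Y$ is finite. Translation by $v$ permutes $Y$. Choose $h$ so that every member of $Y$ is $hv$-periodic.

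Let $q\equiv1\bmod h$, let $w=(q-1)v$, and let $t\in X(L_{n,q},\F_p)$. Define $t'$ by
\begin{equation}\label{E:cut}
t'(z)=t(z+rw)\qquad\mbox{if } 3nr-n\le\lambda(z)<3nr+2n,\quad r\in\Z.
\end{equation}
Then $t'$ is $2L_n$-periodic.

We claim that \eqref{E:cut} also holds for $3nr+2n\le\lambda(z)<3nr+3n$. Let $c=3nqr+2n$. No point of $L_{n,q}+P$ has its level in $[c,c+\lambda(w))$, because $c+\lambda(w)=3nq(r+1)-n$. By (A), $t$ agrees with some $f_r\in Y$ on the levels in $[c,c+\lambda(w)+n)$. Since $f_r$ is $w$-periodic, $t(y+w)=t(y)$ whenever $\lambda(y)\in[c,c+n)$. Taking $y=z+rw$ proves the claim.

So $t'$ is a translate of $t$ on all levels in $3nr+[-n,3n)$. These levels include every point that occurs in (B) at a point of $rv+\Z u$, and $rv+rw\in L_{n,q}$. Hence $t'$ satisfies (B). They also include every term of $Qt'(z)$ for $z$ as in \eqref{E:cut}. If $z\notin L_n+P$, then $z+rw\notin L_{n,q}+P$, so $Qt'(z)=Qt(z+rw)=0$. Thus $t'\in X(L_n,\F_p)$.

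If $t'=0$, then $t$ vanishes on the levels in $3nqr+[-n,3n)$ for every $r$. Then each $f_r$ is zero, so $t=0$. The linear map $t\mapsto t'$ is therefore injective.
\end{proof}

By Lemmas~\ref{L:kernel} and~\ref{L:base}, the adjacency matrix of $F_{L_n}$ has a nonzero minor of order one less than its own. Let $p$ be a prime that does not divide this minor, so that $\dim X(L_n,\F_p)=1$, and take $h$ from Lemma~\ref{L:pump}. Reducing an integer matrix modulo $p$ cannot raise its rank. Hence $\dim X(L_{n,q},\R)\le1$ for all $q\equiv1\bmod h$, and these $F_{L_{n,q}}$ are uniform nut fullerenes.

It remains to find their frustration when $3q\ge n$. Nonzero multiples of $u$ have norm at least $n$. Any other nonzero $\ell\in L_{n,q}$ has $|\lambda(\ell)|\ge3nq$, and since $|\lambda(\ell)|\le n\|\ell\|$, it too has norm at least $n$. Points of $\Pi$ have norm at most $3/2$, so $d(L_{n,q})\ge n-3$ by \eqref{E:d}. On the other hand,
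\[
\|u+(\h,-\hh)-(-\h,\hh)\|=\|(1-m,n-3)\|=n-3,
\]
because $1\le m\le n-2$. Lemma~\ref{L:frust} gives $\varphi(F_{L_{n,q}})=2(n-3)+4=k$. These graphs have $12(nq-1)$ vertices, so there are infinitely many of them. This proves Theorem~\ref{T:main}. \hfill$\square$

\section{Extensions of Theorem~\ref{T:main}}\label{S:extend}

A {\em total perfect code} in a graph is a set $D$ that contains exactly one neighbor of each vertex. In a uniform nut fullerene, the vertices with entry 2 form such a set. We first show that only the graphs $F_L$ have one. The proof begins with the possible patterns on a face, in the spirit of~\cite{SF}, and ends with the double cover used in~\cite{DGMS}.

\begin{proposition}\label{P:class}
A fullerene has a total perfect code if and only if it is isomorphic to $F_L$ for some admissible $L$.
\end{proposition}

\begin{proof}
The classes in $M$ form a total perfect code in $F_L$. Conversely, let $D$ be a total perfect code in a fullerene $F$. Then $D$ induces a matching, whose edges we call {\em code edges}. The other vertices induce disjoint cycles, and each of them has one edge to $D$, called a {\em leg}.

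No two vertices of $D$ have a common neighbor. So a face that meets $D$ is one of the following: a {\em side}, which meets $D$ in the two ends of a code edge; a {\em link}, which is a hexagon meeting $D$ in two opposite vertices; or an {\em end}, which meets $D$ once. Every leg lies on one side, and on one link or end.

Two consecutive legs along a cycle point the same way exactly when they lie on a common link. So the legs along a cycle fall into runs, pointing alternately left and right. Legs of links form runs of length 2, and legs of ends form runs of length 1. In particular, every face meets $D$. Opposite a run of length $r$ is a face with a maximal stretch of $r+2$ vertices outside $D$, and every maximal stretch of three or more arises in this way. Stretches of five are thus impossible, so every end is a pentagon. Stretches of three occur exactly on the pentagonal sides, so these sides correspond bijectively to the legs of ends.

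Hence the twelve pentagons form four triples. Each consists of an end $xyzz'y'$ with $x\in D$, and two pentagonal sides that contain the edges $yz$ and $y'z'$.

Take the double cover of the sphere branched at the centers of the four ends. It is a torus, on which each end lifts to a 10-gon with two opposite vertices over $x$. In each 10-gon, subdivide the four edges over $yz$ and $y'z'$. Add two adjacent vertices inside, one for each vertex over $x$, and join each to the two subdivision vertices at distance 2 from its vertex over $x$. Add the two inner vertices to the lifted code. The result is a cubic graph on the torus with a total perfect code, in which every face is a hexagonal side or a link. Its universal cover is $H$.

Choose coordinates so that one of the inner edges has midpoint $(\frac16,\frac16)$. The links at the two ends of this code edge show that its translates by $\pm(1,1)$ are code edges. The links beyond its two sides do the same for $\pm(2,-1)$ and $\pm(1,-2)$. Repeating this, we find that the code edges are precisely those with midpoints in $M+(\frac16,\frac16)$.

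The involution of the double cover lifts to half-turns about the midpoints of the inner edges. These midpoints therefore form a set $L+(\frac16,\frac16)$, with $L$ of finite index in $M$. The triples are disjoint, so the sets $\ell+\Pi$ are disjoint and $L$ is admissible. Undoing the changes and taking the quotient gives $F\cong F_L$.
\end{proof}

With Theorem~\ref{T:main} and Lemmas~\ref{L:full} and~\ref{L:frust}, this settles the uniform case of the conjecture on odd values.

\begin{corollary}
The frustrations of uniform nut fullerenes are exactly the even integers $k\ge6$. The order of a uniform nut fullerene is divisible by $12$.
\end{corollary}

Next we show that nearly all admissible lattices give nut graphs.

\begin{theorem}\label{T:large}
There is a constant $R$ such that $F_L$ is a nut graph whenever every nonzero vector of $L\subseteq M$ has norm at least $R$.
\end{theorem}

\begin{proof}
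For a character $\xi$ of $\Z^2$, let $\psi(\xi)=1+\xi(e_1)+\xi(e_2)$, so that $Q\xi=\psi(\xi)\xi$. The only zeros of $\psi$ are $\xi_0(i,j)=e^{2\pi\sqrt{-1}(i-j)/3}$ and its conjugate. Both are trivial on $M$, and at both the differential of $\psi$ is invertible. Their real combinations are spanned by $\x$ and the function $y$ that equals $0,1,-1$ according as $i-j\equiv0,1,2\bmod3$.

Integrating against Haar measure, put
\[
g(z)=\int\frac{\xi(z)}{\psi(\xi)}\,d\xi .
\]
This is the coupling function of the hexagonal grid~\cite{Ken}. It satisfies $Qg=\delta_0$, and $g(i,j)$ is a symmetric function of $(1-i-j,i,j)$. Integrating first over $\xi(e_2)$ gives $g(1,1)=-\kappa$, where $\kappa=\sqrt3/(2\pi)$. These facts yield the following values.
\[
\begin{array}{c|cccccc}
z&(0,0)&(1,1)&(-1,0)&(-1,-1)&(2,1)&(-2,0)\\ \hline
g(z)&\frac13&-\kappa&\kappa-\frac13&\frac23-2\kappa&\frac{\kappa}{2}&\frac13-\frac{3\kappa}{2}
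\end{array}
\]

Suppose that the theorem fails along a sequence of lattices $L$ whose least nonzero norm tends to infinity. For each, there are a character $\chi\colon L\to\{\pm1\}$ and a solution $t\in X(L,\R)$, not a multiple of $\x$, with $t(z+\ell)=\chi(\ell)t(z)$. Let $\Xi$ be the set of characters of $\Z^2$ that extend $\chi$, and put
\[
g_\chi(z)=\frac1{|\Xi|}\sum_{\xi\in\Xi,\ \psi(\xi)\ne0}\frac{\xi(z)}{\psi(\xi)}.
\]
Let $f$ be the restriction of $Qt$ to $P$. Expand $t$ in the basis $\Xi$ and use (A). After subtracting a multiple of $\x$ if $\chi=1$, we get
\begin{equation}\label{E:green}
t(z)=\sum_{s\in P}f(s)\,g_\chi(z-s)+\eta\,y(z),\qquad (f,\eta)\ne0.
\end{equation}
Here $\eta=0$ if $\chi\ne1$. If $\chi=1$, then $Qt$ is orthogonal to $\xi_0$, so $\sum_s f(s)y(s)=0$.

We claim that $g_\chi(z)\to g(z)$ for each $z$. By Weyl's criterion, the sets $\Xi$ become equidistributed. Each $\Xi$ is invariant under the reflection $\xi_0\zeta\mapsto\xi_0\zeta^{-1}$, and under the analogous reflection at the other zero. Average the integrand over these reflections in small fixed discs around the zeros. This changes neither the sums nor the integral. It cancels the leading term of each singularity, and leaves a bounded function that is continuous outside a null set. The claim follows.

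Normalize $(f,\eta)$ and pass to a convergent subsequence. We obtain a function $t$ as in \eqref{E:green}, with $g$ in place of $g_\chi$, that satisfies (B) at $\ell=0$. Moreover, either $\eta=0$ or $\sum_s f(s)y(s)=0$. The parts of $t$ that are even and odd under $(i,j)\mapsto(j,i)$ satisfy (B) separately. For either part, write $\alpha=f(e_1)$ and $\beta=f(-e_1)$. Since $Qt(e_1)=\alpha$, the first line of (B) is equivalent to
\[
t(1,0)-t(-1,0)=0,\qquad t(-1,1)-t(1,0)+\alpha=0.
\]

For the even part, the table turns these into
\[
(\tfrac52\kappa-\tfrac23)\alpha+(\kappa-\tfrac23)\beta=0,\qquad
(\tfrac52\kappa+\tfrac13)\alpha+(\kappa+\tfrac13)\beta=0,
\]
so $\alpha=\beta=0$. For the odd part they become
\[
(\tfrac23+\tfrac12\kappa)\alpha+(\kappa-\tfrac23)\beta+2\eta=0,\qquad
(1-\tfrac32\kappa)\alpha+(1-3\kappa)\beta=0.
\]
If $\eta=0$, this system has determinant $\frac43-\frac72\kappa\ne0$. Otherwise $\sum_s f(s)y(s)=2\alpha-2\beta=0$, and the second equation reads $(2-\frac92\kappa)\alpha=0$. In both cases $\alpha=\beta=\eta=0$, which contradicts $(f,\eta)\neq 0$.
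\end{proof}

Let $\sigma(N)$ and $\tau(N)$ denote the sum and the number of the divisors of $N$.

\begin{corollary}
The number of uniform nut fullerenes on $12k$ vertices is $\frac12\sigma(k+1)+O(\tau(k+1))$.
\end{corollary}

\begin{proof}
Let $N=k+1$. By Hermite normal form, $M$ has $\sigma(N)$ subgroups of index $N$, and at most $\sigma(r)$ of them contain $r$ times a given primitive vector. So by Theorem~\ref{T:large}, all but a bounded number of them are admissible and give uniform nut fullerenes. By Proposition~\ref{P:class}, there are no other uniform nut fullerenes of this order.

The reflection $(i,j)\mapsto(j,i)$ takes $F_L$ to an isomorphic graph. Conversely, an isomorphism between nut graphs $F_L$ and $F_{L'}$ preserves faces, by 3-connectivity. It also preserves the code, which is determined by the kernel. So it lifts, as in Proposition~\ref{P:class}, to an automorphism of $H$ that preserves the direction of the code edges. Hence $L'$ is $L$ or its reflection.

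A subgroup of index $N$ that equals its reflection is determined, up to two choices, by its intersection with $\Z(1,1)$. The index of that intersection in $\Z(1,1)$ divides $N$. So there are at most $2\tau(N)$ such subgroups, and the rest are identified in pairs.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BF} N. Ba\v{s}i\'c and P. W. Fowler, Bipartite edge frustration of nut graphs: proofs and constructions, arXiv:2610.15679 (2026).

\bibitem{CFG} K. Coolsaet, P. W. Fowler, and J. Goedgebeur, Generation and properties of nut graphs, {\em MATCH Commun. Math. Comput. Chem.} 80 (2018), 423--444.

\bibitem{DGMS} M. DeVos, L. Goddyn, B. Mohar, and R. \v{S}\'amal, Cayley sum graphs and eigenvalues of $(3,6)$-fullerenes, {\em J. Combin. Theory Ser. B} 99 (2009), 358--369.

\bibitem{DV} T. Do\v{s}li\'c and D. Vuki\v{c}evi\'c, Computing the bipartite edge frustration of fullerene graphs, {\em Discrete Appl. Math.} 155 (2007), 1294--1301.

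\bibitem{FKS} L. Faria, S. Klein, and M. Stehl\'{\i}k, Odd cycle transversals and independent sets in fullerene graphs, {\em SIAM J. Discrete Math.} 26 (2012), 1458--1469.

\bibitem{FPB} P. W. Fowler, T. Pisanski, and N. Ba\v{s}i\'c, Charting the space of chemical nut graphs, arXiv:2009.01286 (2020).

\bibitem{Had} F. Hadlock, Finding a maximum cut of a planar graph in polynomial time, {\em SIAM J. Comput.} 4 (1975), 221--225.

\bibitem{Ken} R. Kenyon, Local statistics of lattice dimers, {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997), 591--618.

\bibitem{SF} I. Sciriha and P. W. Fowler, Nonbonding orbitals in fullerenes: nuts and cores in singular polyhedral graphs, {\em J. Chem. Inf. Model.} 47 (2007), 1763--1775.

\bibitem{SG} I. Sciriha and I. Gutman, Nut graphs: maximally extending cores, {\em Util. Math.} 54 (1998), 257--272.

\end{thebibliography}

\end{document}
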